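# A two-term proof of Povolotsky's quantum binomial formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $BA=\alpha A^2+\beta AB+\gamma B^2$ with $\alpha+\beta+\gamma=1$. Povolotsky showed that the coefficients of $(pA+(1-p)B)^n$ in the words $A^mB^{n-m}$ are the $q$-Hahn weights. We prove this by one short induction, whose only combinatorial input is the pair of $q$-Pascal rules. No summation formula is used, and $q=0$ and roots of unity need no separate treatment. The rule that drives the induction also proves that the coefficients are unique.

## 1. The theorem

Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and

$$
\binom nm_q=\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}},
$$

with $\binom nm_q=0$ unless $0\le m\le n$. For $m+k=n+1$, the $q$-Pascal rules are

$$
\binom{n+1}{m}_q=q^k\binom n{m-1}_q+\binom nm_q=\binom n{m-1}_q+q^m\binom nm_q. \tag{1}
$$

They restate the equalities $1-q^{m+k}=q^k(1-q^m)+(1-q^k)=(1-q^m)+q^m(1-q^k)$. They also show that $\binom nm_q$ is a polynomial in $q$, so it is defined for every $q\in\mathbb C$.

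**Theorem** (Povolotsky [8, Theorem 1]). *Let $p,q,\nu\in\mathbb C$, with $\nu q^j\ne1$ for all integers $j\ge0$. Put*

$$
\alpha=\frac{\nu(1-q)}{1-q\nu},\qquad
\beta=\frac{q-\nu}{1-q\nu},\qquad
\gamma=\frac{1-q}{1-q\nu},\qquad
\mu=p+\nu(1-p). \tag{2}
$$

*Let $A,B$ be elements of an associative complex algebra satisfying*

$$
BA=\alpha A^2+\beta AB+\gamma B^2. \tag{3}
$$

*Then, for all $n\ge0$,*

$$
(pA+(1-p)B)^n=\sum_{m=0}^n
\mu^m\,\frac{(\nu/\mu;q)_m\,(\mu;q)_{n-m}}{(\nu;q)_n}\binom nm_q\,A^mB^{n-m}. \tag{4}
$$

*In the algebra defined by relation (3) alone, the words $A^mB^k$ form a basis, so the coefficients in (4) are unique.*

As usual, $\mu^m(\nu/\mu;q)_m$ means $\prod_{i=0}^{m-1}(\mu-q^i\nu)$, also when $\mu=0$. A unit is adjoined to the algebra if it has none.

## 2. Earlier work and what is new

The binomial formula for $BA=qAB$ is due to Potter [7] and Schützenberger [11]. Benaoum [3] treated relations with one additional square term, and Rosengren [9] gave a binomial formula for the general homogeneous quadratic relation. See [6] for a recent account of related formulas. Povolotsky [8] obtained the form (4), on which the Bethe ansatz solvability of the $q$-Hahn particle system rests (see also [4]).

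The proof in [8] multiplies the expansion of degree $n-1$ by $pA+(1-p)B$ and restores the order of the letters. It has four stages.

1. It derives a nonlinear recursion for the $l+1$ coefficients of the ordered form of $B^{l-1}A$.
2. It solves a Riccati difference equation for one family of these coefficients.
3. It guesses the others and confirms them by induction and a telescoping sum.
4. It solves the resulting many-term recursion for the binomial coefficients, using two further summations and a nested induction.

Uniqueness is referred there to the diamond lemma.

**The contribution of this note is a proof that removes all four stages.** We let the generator $B$ move along a line during the induction, so that the step from degree $n$ to degree $n+1$ goes from parameter $q\nu$ to parameter $\nu$. Each ordered word then produces just two ordered words, by rule (6) below. The word $B^{l-1}A$ never has to be reordered, and no sum has to be evaluated.

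The ingredients have precedents. Reducing a generic quadratic relation to $YX=qXY$ is standard, and it is the algebraic counterpart of the substitution $z=(1-\nu u)/(1-u)$ in the Bethe ansatz of [8]. Splitting a linear factor in two to obtain a Pascal triangle is the method of Rosengren [10, §3] for commuting polynomials, and rule (6) is a noncommutative version of a limiting case of that splitting. Barraquand [1] uses an induction with shifted parameters to show that the $q$-Hahn weights sum to one.

I do not know of an earlier proof of (4) by the argument below. I have not been able to consult the text of [9], so the step-by-step comparison above is with [8].

## 3. Proof of the theorem

### Coordinates

Put

$$
X=\frac{A-B}{1-\nu},\qquad Y=\frac{B-\nu A}{1-\nu},\qquad L_t=Y+tX\quad(t\in\mathbb C).
$$

Then $L_1=A$ and $L_\nu=B$. Since $L_t$ is affine in $t$, we also have $L_\mu=pA+(1-p)B$. Moreover,

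$$
(1-\nu)^2(YX-qXY)=(1-q\nu)BA-\nu(1-q)A^2-(q-\nu)AB-(1-q)B^2,
$$

so (3) says exactly that $YX=qXY$.

### The two-term rule

The product $L_{qs}L_t=Y^2+q(s+t)XY+qstX^2$ is symmetric in $s$ and $t$. Thus $L_{qs}L_t=L_{qt}L_s$. Applying this $k$ times gives

$$
L_{qs}^{\,k}\,L_t=L_{q^kt}\,L_s^{\,k}. \tag{5}
$$

Linear interpolation gives $(1-s)L_u=(u-s)A+(1-u)L_s$. Taking $u=q^kt$, we obtain, for all $s,t\in\mathbb C$,

$$
\boxed{\;(1-s)\,A^mL_{qs}^{\,k}\,L_t=(q^kt-s)\,A^{m+1}L_s^{\,k}+(1-q^kt)\,A^mL_s^{\,k+1}.\;} \tag{6}
$$

### The induction

Fix $t$ and write $P_m(s)=\prod_{i=0}^{m-1}(t-q^is)$. We claim that for every $s\in\mathbb C$,

$$
(s;q)_n\,L_t^{\,n}=\sum_{m+k=n}\binom nm_qP_m(s)\,(t;q)_k\,A^mL_s^{\,k}. \tag{7}
$$

Formula (4) is the case $s=\nu$, $t=\mu$, divided by $(\nu;q)_n\neq0$.

For $n=0$ both sides of (7) equal $1$. Assume (7) for $n$. Replace $s$ by $qs$ and multiply on the right by $(1-s)L_t$. The left side becomes $(s;q)_{n+1}L_t^{n+1}$. On the right, apply (6) and collect the terms $A^mL_s^k$ with $m+k=n+1$.

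For $m=0$ the coefficient is $(t;q)_{n+1}$, as required. For $m\ge1$, the contributions come from the terms indexed by $(m-1,k)$ and $(m,k-1)$. (The second is absent when $k=0$, in which case $\binom nm_q=0$.) Since $P_m(qs)=P_{m-1}(qs)(t-q^ms)$, they add up to

$$
P_{m-1}(qs)\,(t;q)_k\left\{(q^kt-s)\binom n{m-1}_q+(t-q^ms)\binom nm_q\right\}. \tag{8}
$$

By (1), the coefficients of $t$ and of $-s$ inside the braces both equal $\binom{n+1}m_q$. As $(t-s)P_{m-1}(qs)=P_m(s)$, expression (8) equals $\binom{n+1}m_qP_m(s)(t;q)_k$. This proves (7), and hence (4).

### Uniqueness

The algebra defined by (3) is the graded algebra $\mathbb C\langle X,Y\rangle/(YX-qXY)$. Let $V_n$ be its component of degree $n$.

If $(s;q)_n\ne0$, the $n+1$ words $A^mL_s^{n-m}$ span $V_n$. This is clear for $n=0$. If $(s;q)_{n+1}=(1-s)(qs;q)_n\ne0$, then by induction $V_{n+1}=V_nV_1$ is spanned by the products $A^mL_{qs}^{n-m}L_t$, and (6) rewrites these in the required form.

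On the other hand, $\dim V_n\ge n+1$. Indeed, the operators $Xf=xf$ and $(Yf)(x,y)=yf(qx,y)$ on $\mathbb C[x,y]$ satisfy $YX=qXY$, and $X^iY^j$ sends $1$ to $x^iy^j$.

Taking $s=\nu$, we conclude that the words $A^mB^{n-m}$ form a basis of $V_n$. $\qquad\blacksquare$

## 4. Complements

The proof is complete, and nothing in this section is needed for it.

### 4.1. The $q$-Pfaff–Saalschütz sum is a corollary

Identity (7), with $A=L_1$, used only $YX=qXY$. The operators $(Yf)(z)=f(qz)$ and $(Xf)(z)=-zf(qz)$ satisfy this relation, and for them $(L_tf)(z)=(1-tz)f(qz)$. Applying (7) to the constant function $1$ gives

$$
(s;q)_n(tz;q)_n=\sum_{m=0}^n\binom nm_q t^m(s/t;q)_m\,(t;q)_{n-m}\,(z;q)_m\,(q^msz;q)_{n-m}.
$$

For generic parameters, division by $(t;q)_n(sz;q)_n$ turns this into the $q$-Pfaff–Saalschütz sum [5, §1.7]:

$$
\sum_{m=0}^n\frac{(q^{-n};q)_m(s/t;q)_m(z;q)_m}{(q;q)_m(q^{1-n}/t;q)_m(sz;q)_m}\,q^m
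=\frac{(s;q)_n(tz;q)_n}{(t;q)_n(sz;q)_n}.
$$

A proof of (4) that quoted this sum would therefore be quoting a commutative form of the theorem itself. Here the sum is a consequence.

### 4.2. Triples missed by the parametrization

The parametrization (2) misses some triples with $\alpha+\beta+\gamma=1$. One example is $\alpha=\gamma\notin\{0,1\}$, the beta-binomial case that occurs in [2]. The same induction handles the missing triples without taking limits.

Let $\alpha+\beta+\gamma=1$, and suppose first that $\alpha\ne1$. Put

$$
q=\frac{1-\gamma}{1-\alpha},\qquad h=\frac{-\alpha}{1-\alpha},\qquad D=A-B,\qquad M_t=B+tD.
$$

Let $[i]=1+q+\dots+q^{i-1}$, and let $u_i=q^iu+h[i]$ denote the $i$-th iterate of $u\mapsto qu+h$.

Relation (3) reads $(B-\alpha A)D=(1-\gamma)DB$, that is, $M_hD=qDB$. Hence

$$
M_{s_1}M_t=(M_h+qsD)(B+tD)=M_hB+q(s+t)DB+qstD^2
$$

is symmetric in $s$ and $t$. As in (5) and (6), it follows that

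$$
(1-s)A^mM_{s_1}^kM_t=(t_k-s)A^{m+1}M_s^k+(1-t_k)A^mM_s^{k+1}.
$$

Now run the induction of Section 3 with $M$, $s_i$, $t_i$ in place of $L$, $q^is$, $q^it$. The braces in (8) gain the term

$$
h\left([k]\binom n{m-1}_q-[m]\binom nm_q\right).
$$

This term is zero by the product formula for $\binom nm_q$, because $k=n+1-m$. So the induction goes through, and $s=0$, $t=p$ gives

$$
\prod_{i=0}^{n-1}\bigl(1-h[i]\bigr)\,(pA+(1-p)B)^n
=\sum_{m+k=n}\binom nm_q\,\prod_{i=0}^{m-1}\bigl(p-h[i]\bigr)\prod_{j=0}^{k-1}\bigl(1-q^jp-h[j]\bigr)\,A^mB^k .
$$

If $\alpha=1\ne\gamma$, apply this identity in the opposite algebra, with $(A,B,\alpha,\gamma,p)$ replaced by $(B,A,\gamma,\alpha,1-p)$.

The remaining case is $\alpha=\gamma=1$, which corresponds to $\nu=1$ in (2). Here no ordered expansion exists in general. The relation is $D^2=0$, so the words in $B,D$ that avoid $DD$ form a basis. In any linear combination of $A^3,A^2B,AB^2,B^3$, the words $BBD$ and $DBD$ have equal coefficients, since both arise only from $A^3$. In $(B+pD)^3$ their coefficients are $p$ and $p^2$, which differ unless $p\in\{0,1\}$. The exclusion of $\nu=1$ in the theorem is therefore necessary.
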